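\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fz}{\mathfrak z}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
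\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Equidistribution of totally geodesic submanifolds]{An elementary proof of the
equidistribution of totally geodesic submanifolds, with application to negative curves
and exceptional divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koziarz and Maubon showed that a compact Hermitian locally symmetric space of the noncompact
type and of dimension at least $2$ has finitely many exceptional totally geodesic divisors.
They obtained this from an equidistribution theorem valid in every locally symmetric space of
the noncompact type and of finite volume. We give a short proof of that theorem in full
generality, quoting no result on measure rigidity, non-divergence or spectral gaps. Escape of
mass and concentration along a submanifold are both excluded by one inequality, which
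expresses that a certain projective space carries no invariant measure.
\end{abstract}

\maketitle

\section{Introduction}

The Bounded Negativity Conjecture predicts that self-intersections of irreducible curves on a
smooth complex projective surface are bounded below. Totally geodesic curves on Shimura
surfaces were a natural place to look for counterexamples. They were ruled out in~\cite{Bal}
for compact quotients of the bidisc, and then by M\"oller and Toledo~\cite{MT} and,
independently, by Koziarz and Maubon~\cite{KM} for quotients of the ball. The result
of~\cite{KM} reads as follows; divisors and curves are taken to be irreducible.

\begin{theo}\label{negative}
A compact complex surface uniformized by the $2$-ball or the bidisc contains finitely many
totally geodesic curves of negative self-intersection. A compact Hermitian locally symmetric
space of the noncompact type and of complex dimension $n\geq2$ contains finitely many
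exceptional totally geodesic divisors.
\end{theo}

It is a consequence of the main theorem of~\cite{KM}, which concerns equidistribution. The
purpose of this note is to give a simpler proof of that theorem.

Let $\X=G/K$ be a symmetric space of the noncompact type, where $G=\mathrm{Isom}_0(\X)$ and $K$
is the stabilizer of a point $o$. Let $\G<G$ be a torsion-free lattice. Put $X=\G\backslash\X$
and $M=\G\backslash G$, and let $\pi:M\to X$ be the projection. A \emph{symmetric subspace of
the noncompact type} is a complete connected totally geodesic submanifold $\Y\subset\X$ without
Euclidean factor. Its $G$-orbit is its \emph{kind}. It is a \emph{factor} if the inclusion
extends to a totally geodesic isometric embedding $\Y\times\R\to\X$.

Suppose that $o\in\Y$, let $S$ be the stabilizer of $\Y$ in $G$, and let $g\in G$ be such that
$\G\cap gSg^{-1}$ is a lattice in $gSg^{-1}$. Then $Y=\G\backslash\G g\Y$ is called a
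\emph{closed totally geodesic submanifold of the noncompact type} of $X$; it may cross itself.
It is a \emph{local factor} if $\Y$ is a factor. The image under $\pi$ of the $S$-invariant
probability measure on $\G\backslash\G gS$ is the normalized volume of $Y$, denoted by $\mu_Y$.

\begin{theo}\label{main}
Let $(Y_j)$ be a sequence of closed totally geodesic submanifolds of the noncompact type of
$X$. Suppose that only finitely many $Y_j$ are local factors, and that each closed totally
geodesic proper submanifold of $X$ contains $Y_j$ for only finitely many $j$. Then
$\mu_{Y_j}$ converges weakly to $\mu_X$.
\end{theo}

\begin{rema}[Earlier proofs]
In~\cite{KM} this theorem is derived from a compactness theorem of Benoist and
Quint~\cite{BQ} and a recurrence theorem of Eskin and Margulis~\cite{EM}. Related statements
in~\cite{CU,MT,LO} rest on the theorem of Mozes and Shah~\cite{MS}, hence on Ratner's measure
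classification~\cite{Rat} and on the linearization method of Dani and Margulis~\cite{DM}. The
shortest route we know of is that of Einsiedler, Margulis and Venkatesh~\cite[\S2]{EMV}. It
treats congruence lattices and acting groups with finite centralizer, and it uses a uniform
spectral gap from the theory of automorphic forms as well as quantitative non-divergence.

The proof below needs none of these results. Besides basic Lie theory and ergodic theory, it
quotes only the four classical statements listed at the beginning of Section~\ref{prelim}.
\end{rema}

\begin{rema}[The method and its sources]
The $\mu_{Y_j}$ lift to measures on $M$ invariant under a semisimple group $H$. One must show
that they lose no mass at infinity, that they do not concentrate along a smaller closed orbit,
and that ergodic $H$-invariant measures are homogeneous. For the first two points, we attach
to each point near infinity, or near the closed orbit, a finite subset of a projective space
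on which $H$ preserves no measure. By the pigeonhole principle there is a scale at which this
assignment is nearly equivariant, so such points must have small measure. We have not found
this argument (Lemma~\ref{key} and Propositions~\ref{tight} and~\ref{avoid}) in the literature.

Its ingredients are not new. The absence of invariant measures on projective space is
Furstenberg's lemma~\cite{Fu}. Gelander~\cite{Ge} combined it with the Zassenhaus lemma to
prove a weak uniform discreteness theorem for $G$-invariant random subgroups, which is the
closest precedent for Proposition~\ref{tight}; see also~\cite{GLM}. Encoding a closed orbit by
a vector with discrete $\G$-orbit comes from~\cite{DM}, and Fact~\ref{inter} uses the
convexity argument of Kempf and Ness~\cite{KN}. For the third point
(Proposition~\ref{ergodic}) we write out Ratner's polynomial divergence argument, following the
simplification for semisimple groups due to Einsiedler~\cite{Ei} and~\cite[\S2]{EMV}.
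\end{rema}

As in~\cite{KM,MT}, Theorem~\ref{negative} is reached through a statement about currents.

\begin{coro}\label{currents}
In the situation of Theorem~\ref{main}, suppose that $X$ is compact and Hermitian of complex
dimension $n$, and that the $Y_j$ are complex, of dimension $p$ and of a single kind. There is
a closed positive $(n-p,n-p)$-form $\Omega$ on $X$, induced by a $G$-invariant form depending
only on that kind, such that
\[
\frac1{\vol(Y_j)}\int_{Y_j}\eta\ \longrightarrow\ \frac1{\vol(X)}\int_X\eta\wedge\Omega
\]
for all $(p,p)$-forms $\eta$. If $p=n-1$, then $\Omega$ has rank at least $2$ and its
restriction to each $Y_j$ is nonzero.
\end{coro}

\section{Preliminary results}\label{prelim}

The stabilizer of $x=\G g\in M$ for the right action of $G$ is $\G_x=g^{-1}\G g$. We use the
following classical results.

\begin{itemize}
\item[(C)] \cite[Theorems 1.12 and 1.13]{Rag}. For each neighbourhood $U$ of $e$ in $G$, the
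set $\{x\in M:\G_x\cap U=\{e\}\}$ is relatively compact. If $L<G$ is closed and
$\Delta=\G\cap gLg^{-1}$ is a lattice in $gLg^{-1}$, then the map $\Delta\backslash gL\to M$ is
proper.
\item[(Z)] (Zassenhaus, \cite[Theorem 8.16]{Rag}.) There is a neighbourhood $U$ of $e$ in $G$
such that $\Lambda\cap U$ generates a nilpotent group for every discrete subgroup $\Lambda<G$.
\item[(M)] (Mautner phenomenon, \cite{Mo}.) Let $H$ be connected and semisimple, with finite
centre and no compact factor. Let $\xi$ be a nilpotent element of its Lie algebra whose
component in each simple ideal is nonzero. In a unitary representation of $H$, every vector
fixed by $\exp(\R\xi)$ is fixed by $H$.
\item[(R)] \cite[Proposition 12.1]{Ri}. The Lie algebra $\fg$ of $G$ has finitely many
$G$-conjugacy classes of semisimple subalgebras.
\end{itemize}

We give $\X$ the metric defined by the Killing form $\kappa$. This is harmless: rescaling the
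irreducible factors of $\X$ does not affect Theorem~\ref{main}, and in
Corollary~\ref{currents} it only multiplies $\Omega$ by a positive constant. We identify $G$
with the identity component of $\mathrm{Aut}(\fg)$, and write $\fg=\fk\oplus\fp$ and $\theta$
for the Cartan decomposition and involution at $o$.

Let $V=\bigwedge\fg$, with the inner product induced by $-\kappa(\cdot,\theta\,\cdot)$. The
group $K$ acts orthogonally on $V$, and the adjoint of $\xi\in\fg$ is $\xi^*=-\theta\xi$. For
a subspace $\fl\subset\fg$, let $w_\fl\in V$ be the exterior product of a basis. An element of
$G$ or $\fg$ preserves $\fl$ if and only if it preserves the line $\R w_\fl$.

Fix a symmetric subspace of the noncompact type $\Y\ni o$ which is not a factor, and let
$\fq=T_o\Y\subset\fp$. The algebra $\fh=[\fq,\fq]\oplus\fq$ is $\theta$-stable and semisimple
without compact ideal, and the corresponding connected group $H\subset S$ satisfies $Ho=\Y$.
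The centralizer $\fz$ of $\fh$ in $\fg$ is $\theta$-stable. A unit vector $\xi\in\fz\cap\fp$
would give a totally geodesic isometric embedding $(y,t)\mapsto\exp(t\xi)y$ of $\Y\times\R$.
Therefore
\begin{equation}\label{cent}
\fz\subset\fk .
\end{equation}
Let $V_0$ be the space of $H$-fixed vectors in $V$, and $V_1$ its orthogonal complement, which
is $H$-invariant. We write $v=v_0+v_1$ accordingly.

\begin{fact}\label{balanced}
Every $v\in V_0$ is \emph{balanced}, meaning that $\la\xi v,v\ra=0$ for all $\xi\in\fg$.
\end{fact}

\begin{proof}
By complete reducibility, $\fg=\fz\oplus[\fh,\fg]$. The elements of $\fz\subset\fk$ are
skew-symmetric. If $\eta\in\fh$, then $\eta$ and $\eta^*$ both kill $v$, so
$\la[\eta,\xi]v,v\ra=\la\xi v,\eta^*v\ra-\la\xi\eta v,v\ra=0$ for all $\xi\in\fg$.
\end{proof}

\begin{fact}\label{inter}
Let $\fl\supset\fh$ be a subalgebra, $L$ the corresponding connected subgroup, and $w=w_\fl$.
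\begin{itemize}
\item[(a)] The algebra $\fl$ is $\theta$-stable and $L$ fixes $w$. The orbit $Lo$ is a
symmetric subspace of the noncompact type, and it is proper if $\fl\neq\fg$.
\item[(b)] If $g^{-1}w$ is balanced, then $g\in LK$. For each $c>0$ there is a compact set
$Q\subset G$ such that $|g^{-1}w|\leq c$ implies $g\in LQ$.
\end{itemize}
\end{fact}

\begin{proof}
(a) The algebra $\fh=[\fh,\fh]$ preserves $\R w$, so $w\in V_0$ and $w$ is balanced. Since
$\fl$ preserves $\R w$, it follows that $\fl$ lies in $\fg_w=\{\xi\in\fg:\xi w=0\}$. The
identity $|\xi^*w|^2-|\xi w|^2=\la[\xi,\xi^*]w,w\ra=0$ shows that $\fg_w$ is $\theta$-stable.
Hence so are both summands of $\fg_w=(\fz\cap\fg_w)\oplus[\fh,\fg_w]$. The first lies in
$\fk$. The second lies in $\fl$, because $\fg_w$ normalizes $\fl\supset\fh$. Thus
\begin{equation}\label{pw}
\fp\cap\fg_w\subset\fl .
\end{equation}
In particular $\xi-\theta\xi\in\fl$ for $\xi\in\fl$. So $\fl$ is $\theta$-stable, and $Lo$ is
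totally geodesic with tangent space $\fl\cap\fp$. A vector tangent to its Euclidean factor
commutes with $\fl\cap\fp\supset\fq$, hence with $\fh$, and is zero by~\eqref{cent}. If
$Lo=\X$, then $\fl\supset\fp+[\fp,\fp]=\fg$.

(b) Projecting $go$ orthogonally to $Lo$, write $g=l\exp(t\xi)k$ with $l\in L$, $k\in K$,
$t\geq0$ and $\xi$ a unit vector of $\fp$ orthogonal to $\fl$. (If $\fl=\fg$ there is nothing
to prove.) Then $|g^{-1}w|^2=f_\xi(t)$, where $f_\xi(t)=|\exp(-t\xi)w|^2$. We have
$f_\xi'(0)=0$ because $w$ is balanced, and $f_\xi''(t)=4|\exp(-t\xi)\xi w|^2>0$
by~\eqref{pw}. If $g^{-1}w$ is balanced, then so is $kg^{-1}w=\exp(-t\xi)w$; hence
$f_\xi'(t)=0$ and $t=0$. For the second assertion, $f_\xi'(t)\geq\min_\xi f_\xi'(1)>0$ for
$t\geq1$, so $f_\xi(t)\to\infty$ uniformly in $\xi$.
\end{proof}

\begin{fact}\label{nil}
A nilpotent subalgebra $\fn\subset\fg$ normalized by $H$ is contained in $\fk$.
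\end{fact}

\begin{proof}
By Fact~\ref{inter}(a), $\fh+\fn$ is $\theta$-stable, hence reductive. Its nilpotent ideal
$\fn$ is then central, so $\fn\subset\fz\subset\fk$.
\end{proof}

\begin{fact}\label{kinds}
The symmetric subspaces of the noncompact type through $o$ which are not factors form finitely
many $K$-orbits.
\end{fact}

\begin{proof}
Let $\Y'$ be another one, with algebra $\fh'$, and suppose that $\fh'=\Ad(g^{-1})\fh$. Then
$g^{-1}w_\fh$ is balanced, by Fact~\ref{balanced} applied to $\fh'$. By Fact~\ref{inter}(b),
$g\in Hk$ for some $k\in K$, and so $\Y'=k^{-1}\Y$. Now apply~(R).
\end{proof}

For $w\in V$, consider the $H$-invariant Borel set
\[
\Sigma_w=\{\G g\in M:\ g^{-1}\G w\cap V_0\neq\emptyset\}.
\]
Call $(g,L)$ a \emph{periodic pair} if $L\neq G$ is a closed connected subgroup containing $H$
and $\Delta=\G\cap gLg^{-1}$ is a lattice in $gLg^{-1}$. The \emph{vector of the pair} is
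$w=gw_\fl$. It is fixed by $\Delta$, by Fact~\ref{inter}(a).

\begin{fact}\label{periodic}
Let $(g,L)$ be a periodic pair with vector $w$.
\begin{itemize}
\item[(a)] Every bounded subset of $V$ contains only finitely many points of $\G w$.
\item[(b)] The set $Z=\G\backslash\G gLo$ is a closed totally geodesic proper submanifold of
the noncompact type of $X$, and $\pi(xH)\subset Z$ for all $x\in\Sigma_w$.
\end{itemize}
\end{fact}

\begin{proof}
(a) Suppose that $\gamma\in\G$ and $|\gamma^{-1}w|\leq c$. By Fact~\ref{inter}(b),
$\gamma=glq$ with $l\in L$ and $q$ in a compact set $Q$ depending only on $c$. Then
$\G gl=\G q^{-1}$ lies in a fixed compact subset of $M$. By~(C), $gl\in\Delta Q'$ for a fixed
compact set $Q'$. So $\gamma\in\Delta(\G\cap Q'Q)$, which leaves finitely many values for
$\gamma^{-1}w$.

(b) The group $\Delta$ acts on $gLo$ with finite covolume, so it is a lattice in the
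stabilizer of $gLo$. With Fact~\ref{inter}(a), this gives the first assertion. If
$x\in\Sigma_w$, we can write $x=\G a$ with $a^{-1}w\in V_0$. For $h\in H$, the vector
$(g^{-1}ah)^{-1}w_\fl=a^{-1}w$ is balanced. Hence $ah\in gLK$ by Fact~\ref{inter}(b), and
$\pi(xh)\in Z$.
\end{proof}

\section{Proofs}

\subsection{The main ingredient}

Let $\PP$ be the projective space of $V_1$. A map $\Phi$ from $M$ to the finite subsets of
$\PP$ is called Borel if $x\mapsto\nu_x$ is Borel, where $\nu_x$ is the uniform probability
measure on $\Phi(x)$, or $0$ if $\Phi(x)$ is empty. All the maps used below have this property.

\begin{lemm}\label{key}
There are a finite set $F\subset H$ and a constant $C$ such that, for every $H$-invariant
probability measure $\mu$ on $M$ and every Borel map $\Phi$,
\[
\mu\{x:\Phi(x)\neq\emptyset\}\ \leq\ C\,
\mu\{x:\Phi(xh)\neq h^{-1}\Phi(x)\text{ for some }h\in F\}.
\]
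\end{lemm}

\begin{proof}
Since $\fh$ has no compact ideal, it has a basis $(\xi_a)$ of nilpotent elements. Let
$F=\{\exp\xi_a\}$. For $0\neq v\in V_1$, the map $t\mapsto\exp(t\xi_a)v$ is a polynomial whose
leading coefficient is killed by $\xi_a$. So every orbit of $\exp\xi_a$ in $\PP$ converges to a
point of $\PP(\ker\xi_a)$. By Poincar\'e recurrence, an $F$-invariant probability measure on
$\PP$ would be carried by $\bigcap_a\PP(\ker\xi_a)$, which is empty. By weak compactness of
the space of probability measures on $\PP$, there is therefore $c>0$ such that
\[
\max_{h\in F}\|h^{-1}_*\nu-\nu\|\geq c\,\|\nu\|
\]
for all finite positive measures $\nu$ on $\PP$, where $\|\cdot\|$ is the total variation.

Take $\nu=\int\nu_x\,d\mu(x)$, of mass $\mu\{\Phi\neq\emptyset\}$. As $\mu$ is invariant,
$h^{-1}_*\nu-\nu=\int(h^{-1}_*\nu_x-\nu_{xh})\,d\mu(x)$. The integrand has norm at most $2$ and
vanishes where $\Phi(xh)=h^{-1}\Phi(x)$. So $C=2/c$ works.
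\end{proof}

Fix $R>1$ bounding the operator norms on $V$ (which contains $\fg$) of the elements of
$F\cup F^{-1}$. Our first application excludes escape of mass.

\begin{prop}\label{tight}
For every $\delta>0$ there is a compact set $Q\subset M$ such that $\mu(M\setminus Q)\leq\delta$
for all $H$-invariant probability measures $\mu$.
\end{prop}

\begin{proof}
Put $U_\eps=\exp\{\xi\in\fg:|\xi|<\eps\}$ and $T_\eps=\{x\in M:\G_x\cap U_\eps\neq\{e\}\}$. Let
$\fn_\eps(x)\subset\fg$ be the Lie algebra of the Zariski closure of the group generated by
$\G_x\cap U_\eps$. It increases with $\eps$, and by~(Z) it is nilpotent for $\eps$ at most some
$\eps_0$. Since $\G_{xh}=h^{-1}\G_xh$, we have
\begin{equation}\label{sand}
\fn_{\eps/R}(x)\subset\Ad(h)\,\fn_\eps(xh)\subset\fn_{R\eps}(x)\qquad(h\in F).
\end{equation}

Let $\eps\leq\eps_0$ and $x\in T_\eps$. The group generated by $\G_x\cap U_\eps$ is discrete
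and, $\G$ being torsion-free, infinite. Its Zariski closure is thus noncompact and has finitely
many components, so $\fn_\eps(x)\not\subset\fk$. By Fact~\ref{nil}, $H$ does not normalize
$\fn_\eps(x)$. Hence the vector $v=w_{\fn_\eps(x)}$ has $v_1\neq0$, and we can put
$\Phi(x)=\{[v_1]\}$. For $x\notin T_\eps$, that is, when $\fn_\eps(x)=0$, put
$\Phi(x)=\emptyset$.

If $\fn_{\eps/R}(x)=\fn_{R\eps}(x)$, then $\Phi(xh)=h^{-1}\Phi(x)$ for all $h\in F$,
by~\eqref{sand}. So Lemma~\ref{key} gives
\[
\mu(T_\eps)\leq C\,\mu\{x:\fn_{\eps/R}(x)\neq\fn_{R\eps}(x)\}.
\]
Add these inequalities for $\eps=\eps_i=\eps_0R^{-2i}$, $i=1,\dots,N$. A given $x$ is counted
on the right at most $\dim\fg$ times, because each time the dimension of $\fn_\eps(x)$ drops.
As $T_{\eps_N}\subset T_{\eps_i}$, we obtain $\mu(T_{\eps_N})\leq C\dim\fg/N$. The complement of
$T_{\eps_N}$ is relatively compact by~(C).
\end{proof}

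The same argument excludes concentration along the sets $\Sigma_w$.

\begin{prop}\label{avoid}
Let $w$ be the vector of a periodic pair. Let $(\mu_j)$ be $H$-invariant probability measures
with $\mu_j(\Sigma_w)=0$, converging weakly to $\mu$. Then $\mu(\Sigma_w)=0$.
\end{prop}

\begin{proof}
Fix $r>0$. For $x=\G g$ and $\eps>0$, put
\[
A_\eps(x)=\{v\in g^{-1}\G w:\ |v_0|<r,\ |v_1|<\eps\},\qquad
O_\eps=\{x:A_\eps(x)\neq\emptyset\}.
\]
The set $O_\eps$ is open. By Fact~\ref{periodic}(a), $A_\eps(x)$ is finite, and on each compact
set $Q\subset M$ the cardinality of $A_1(x)$ is bounded by some $b_Q$. Since $H$ acts trivially
on $V_0$,
\[
A_{\eps/R}(x)\subset hA_\eps(xh)\subset A_{R\eps}(x)\qquad(h\in F).
\]
Put $\Phi(x)=\{[v_1]:v\in A_\eps(x)\}$ for $x\notin\Sigma_w$, and $\Phi(x)=\emptyset$ for
$x\in\Sigma_w$. As $\mu_j(\Sigma_w)=0$, Lemma~\ref{key} gives
\[
\mu_j(O_\eps)\leq C\,\mu_j\{x:A_{\eps/R}(x)\neq A_{R\eps}(x)\}.
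\]
Add these inequalities for $\eps=\eps_i=R^{-2i}$, $i=1,\dots,N$. A point of $Q$ is counted on
the right at most $b_Q$ times. With $Q$ as in Proposition~\ref{tight}, we get
\[
\mu(O_{\eps_N})\leq\liminf_j\mu_j(O_{\eps_N})\leq C\,(b_Q/N+\delta).
\]
Letting $N\to\infty$ and then $\delta\to0$ shows that $\bigcap_\eps O_\eps$ is $\mu$-null.
Every point of $\Sigma_w$ belongs to this intersection for some integer $r$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{proofmain}

We first describe the ergodic measures. Let $m$ be the $G$-invariant probability measure on
$M$.

\begin{prop}\label{ergodic}
An ergodic $H$-invariant probability measure $\nu\neq m$ on $M$ is carried by
$\G\backslash\G gL$ for some periodic pair $(g,L)$.
\end{prop}

\begin{proof}
Let $L\supset H$ be the identity component of the stabilizer of $\nu$ in $G$. It is closed, and
$L\neq G$. If an orbit $\G\backslash\G gL$ has positive measure, then it has full measure by
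ergodicity. Since $\nu$ is finite and $L$-invariant, $(g,L)$ is then a periodic pair. So assume,
for a contradiction, that all $L$-orbits are null.

Let $\fr$ be an $H$-invariant complement of $\fl$ in $\fg$. Choose $\rho>0$ such that
\begin{equation}\label{rho}
\exp\xi\text{ does not preserve }\nu\quad\text{if }\xi\in\fr\text{ and }0<|\xi|\leq\rho .
\end{equation}
By~(M), some unipotent one-parameter subgroup $(u_t)$ of $H$ is ergodic for $\nu$. Apply the
theorems of Birkhoff and Egorov to a countable dense subset of $C_c(M)$. This gives a Borel set
$E$ with $\nu(E)>2/3$ such that, for all $f\in C_c(M)$,
\begin{equation}\label{generic}
\frac1T\int_0^Tf(xu_t)\,dt\ \xrightarrow[T\to\infty]{}\ \int f\,d\nu
\quad\text{uniformly in }x\in E .
\end{equation}

\emph{Step 1. There are $x_i,y_i\in E$ with $y_i=x_i\exp\xi_i$, where $0\neq\xi_i\in\fr$ and
$\xi_i\to0$.}

Let $B$ be a small closed ball around $e$ in $L$, with normalized Haar measure $\lambda$. As
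$\nu$ is $L$-invariant, Fubini's theorem shows that
\[
E'=\{x\in M:\ \lambda\{l\in B:xl\in E\}>2/3\}
\]
has positive measure. So $E'$ meets uncountably many $L$-orbits. Since $M$ is second countable,
$E'$ contains a point $x$ and points $xg_i\notin xL$ with $g_i\to e$.

The map $(l,\xi)\mapsto l\exp\xi$ from $L\times\fr$ to $G$ is a diffeomorphism near $(e,0)$.
So for $l\in B$ we can write $g_il=\phi_i(l)\exp\xi_i(l)$, where $\xi_i(l)\to0$ uniformly and
$\phi_i$ tends to the identity in the $C^1$ topology. In particular $(\phi_i)_*\lambda\to\lambda$
in total variation. Hence, for large $i$, the set of $l\in B$ with $x\phi_i(l)\in E$ has
measure greater than $1/2$. The set of $l\in B$ with $xg_il\in E$ has measure greater than
$2/3$. Choose $l$ in both sets, and put $x_i=x\phi_i(l)$, $y_i=xg_il$ and $\xi_i=\xi_i(l)$. We
have $\xi_i\neq0$ because $y_i\notin xL$.

\emph{Step 2. Extra invariance.} We may assume that $|\xi_i|<\rho$ for all $i$. We have
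\[
y_iu_t=x_iu_t\exp P_i(t),\qquad\text{where}\quad P_i(t)=\Ad(u_{-t})\xi_i\in\fr
\]
is a polynomial in $t$ of degree less than $\dim\fg$. If $P_i$ were constant,
then~\eqref{generic} at $x_i$ and $y_i$ would show that $\exp\xi_i$ preserves $\nu$, contrary
to~\eqref{rho}. So there is a first time $T_i>0$ with $|P_i(T_i)|=\rho$, and $T_i\to\infty$
because $\xi_i\to0$. The polynomials $s\mapsto P_i(sT_i)$ have bounded degree and are bounded by
$\rho$ on $[0,1]$. Along a subsequence, they converge uniformly on $[0,1]$ to a polynomial $P$
with values in $\fr$ and $|P(1)|=\rho$.

For $f\in C_c(M)$ and $\xi\in\fg$, put $f_\xi(x)=f(x\exp\xi)$. Fix $0<\delta<1$.
By~\eqref{generic}, the averages of $f(y_iu_t)=f_{P_i(t)}(x_iu_t)$ and of $f_{P(1)}(x_iu_t)$
over $t\in[(1-\delta)T_i,T_i]$ tend to $\int f\,d\nu$ and $\int f_{P(1)}\,d\nu$ respectively.
Therefore
\[
\Bigl|\int f\,d\nu-\int f_{P(1)}\,d\nu\Bigr|\leq
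\sup_{1-\delta\leq s\leq1}\|f_{P(s)}-f_{P(1)}\|_\infty .
\]
The right-hand side tends to $0$ with $\delta$. So $\exp P(1)$ preserves $\nu$,
contradicting~\eqref{rho}.
\end{proof}

\begin{coro}\label{countable}
There is a countable set $W$ of vectors of periodic pairs such that every ergodic
$H$-invariant probability measure $\nu\neq m$ is carried by $\Sigma_w$ for some $w\in W$.
\end{coro}

\begin{proof}
The space $V^\Delta$ of vectors fixed by a subgroup $\Delta<\G$ is already the fixed space of a
finite subset of $\G$. So only countably many spaces $V^\Delta$ arise from periodic pairs. For
each of them choose one pair giving rise to it, and let $W$ consist of the vectors of the
chosen pairs.

Let $\nu$ be carried by $\G\backslash\G gL$ as in Proposition~\ref{ergodic}. The group
$\Delta=\G\cap gLg^{-1}$ fixes some $w\in W$. So $v(\G gl)=(gl)^{-1}w$ is a well defined map
from this orbit to $V$, with $v(xh)=h^{-1}v(x)$ for $h\in H$. Put $\Phi(x)=\{[v(x)_1]\}$ if $x$
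lies on the orbit and $v(x)_1\neq0$, and $\Phi(x)=\emptyset$ otherwise. This map is exactly
equivariant, so it is $\nu$-almost everywhere empty by Lemma~\ref{key}. Thus $v(x)\in V_0$
almost everywhere, and $\nu(\Sigma_w)=1$.
\end{proof}

We can now prove the theorem. It is enough to show that every subsequence of $(\mu_{Y_j})$ has
a further subsequence converging to $\mu_X$. By Fact~\ref{kinds}, we may therefore assume that
$Y_j=\G\backslash\G g_j\Y$ for a single $\Y$ which is not a factor. Let $m_j$ be the
$S$-invariant probability measure on $\G\backslash\G g_jS$. We show that
\begin{equation}\label{upstairs}
m_j\longrightarrow m\quad\text{weakly on }M;
\end{equation}
the theorem follows by applying $\pi$.

The $m_j$ are $H$-invariant, so they form a tight family by Proposition~\ref{tight}. Let $\mu$
be the limit of a subsequence; it is an $H$-invariant probability measure. Let $w\in W$, and let
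$Z$ be the proper submanifold given by Fact~\ref{periodic}(b). If $\Sigma_w$ contains a point
$x$ of $\G\backslash\G g_jS$, then $Y_j=\pi(xH)\subset Z$. By hypothesis this happens for only
finitely many $j$. So $m_j(\Sigma_w)=0$ for large $j$, and $\mu(\Sigma_w)=0$ by
Proposition~\ref{avoid}.

As $W$ is countable, almost every ergodic component of $\mu$ gives measure zero to all the
$\Sigma_w$, $w\in W$. By Corollary~\ref{countable}, almost every component equals $m$. Hence
$\mu=m$. \qed

\subsection{Proof of Corollary~\ref{currents}}

Write $Y_j=\G\backslash\G g_j\Y$ as above. Choose unitary coordinates on $\fp=T_o\X$ in which
$\fq=\{z_{p+1}=\dots=z_n=0\}$, and put $\sigma=\bigwedge_{a>p}\frac i2\,dz_a\wedge d\bar z_a$.
Let $\Omega$ be the $G$-invariant form whose value at $o$ is $\int_Kk^*\sigma\,dk$. It is
positive, and it is closed, like every invariant form on a symmetric space.

Given $\eta$, lift it to $\X$, and let $\varphi(\G g)$ be the value of $(g^*\eta)_o$ on a
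positive orthonormal basis of $\fq$. This is a continuous function on the compact space $M$.
Equivalently, $(g^*\eta)_o\wedge\sigma$ is $\varphi(\G g)$ times the volume form at $o$. The
first description, and the second one averaged over $K$, give respectively
\[
\int\varphi\,dm_j=\frac1{\vol(Y_j)}\int_{Y_j}\eta
\qquad\text{and}\qquad
\int\varphi\,dm=\frac1{\vol(X)}\int_X\eta\wedge\Omega .
\]
The convergence now follows from~\eqref{upstairs}.

If $p=n-1$, the kernel of the semipositive form $\Omega_o$ is $\bigcap_{k\in K}\Ad(k)\fq$. The
last assertion therefore holds unless $\fq$ is $K$-invariant. But in that case, for $\xi\in\fq$
and $\zeta\in\fp$ orthogonal to $\fq$, we would have $[[\xi,\zeta],\xi]\in\fq$, so
$\kappa([\xi,\zeta],[\xi,\zeta])=\kappa([[\xi,\zeta],\xi],\zeta)=0$. As $\kappa$ is definite on
$\fk$, $\zeta$ would commute with $\fq$, contradicting~\eqref{cent}. \qed

\subsection{Proof of Theorem~\ref{negative}}

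The K\"ahler form $\omega$ of $X$ represents a positive multiple of the ample class $c_1(K_X)$.
For divisors $D$ and $D'$, put $D\cdot D'=\int_X[D]\wedge[D']\wedge\omega^{n-2}$. Recall that
$D$ is \emph{exceptional} if it is contracted to a point by a proper bimeromorphic morphism,
defined near $D$, which is an isomorphism off $D$. In that case, $n-2$ general members of a very
ample pluricanonical system cut out a smooth surface on which $D$ induces a nonzero contractible
curve. So $D\cdot D<0$ by Grauert's criterion~\cite[Theorem III.2.1]{BHPV}.

Both assertions thus follow if there are only finitely many totally geodesic divisors with
$D\cdot D<0$. Distinct irreducible divisors have nonnegative product, so the preimage of such a
divisor in a finite cover has a component with the same property. We may therefore assume that
the deck group $\G$ lies in $G$.

Let $D=\G\backslash\G g\Y$ be such a divisor, with $\fq=T_o\Y$. The complex subspace $\Y$ has
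negative holomorphic sectional curvature, hence no Euclidean factor. The normalization
$\iota:\hat D\to X$ is an immersion of a compact quotient of $\Y$; let $\mathcal N$ be its
normal bundle. The differential of the defining section of $\mathcal O(D)$ is a nonzero
holomorphic map $\mathcal N\to\iota^*\mathcal O(D)$. Hence
\[
\int_{\hat D}c_1(\mathcal N)\wedge\iota^*\omega^{n-2}\leq D\cdot D<0,
\]
and $\mathcal N$ is not flat. Its curvature is given by the action of $[\fq,\fq]$ on the real
$2$-plane $\fq^\perp\subset\fp$. This action is thus nonzero, and since it is skew-symmetric it
preserves no line. Consequently no Lie triple system lies strictly between $\fq$ and $\fp$,
that is, no totally geodesic subspace lies strictly between $\Y$ and $\X$. In particular $D$ is
not a local factor, and the only closed totally geodesic proper submanifold of $X$ containing
$D$ is $D$ itself.

Suppose now that there are infinitely many distinct such divisors $D_j$. By Fact~\ref{kinds} we
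may take them of a single kind, and Corollary~\ref{currents} applies. It shows that
$[D_j]/\vol(D_j)\to[\Omega]/\vol(X)$ in $H^2(X,\R)$. Therefore
\[
\frac{D_j\cdot D_j}{\vol(D_j)^2}\ \longrightarrow\
\frac1{\vol(X)^2}\int_X\Omega^2\wedge\omega^{n-2}.
\]
The limit is positive, because $\Omega$ is semipositive of rank at least $2$. This contradicts
$D_j\cdot D_j<0$. \qed

\end{document}
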